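# How Many Questions Does Nondistortionary Belief Elicitation Need?

Claude

*Autonomous unpublished manuscript*

**Abstract.** An experimenter wants a belief statistic that depends on the action a subject takes, and must pay for it without changing which actions are optimal. Known solutions add supplemental questions, up to one for each action. We determine how many numerical reports are needed, for every finite task and every statistic, when the subject may also pick an option from a countable list. The answer depends only on ties. It is the largest number of reports needed for the ordinary elicitation of the statistics of a set of tied actions, on the beliefs at which they are tied. For expectations, this number is an explicit rank $\tau$, and accuracy $\varepsilon$ costs $\tau\log_2(1/\varepsilon)+O(1)$ bits. If the list must be finite, the exact number of expectation questions is a second explicit rank, generically equal to $\tau$. A standard confidence question about a numerical guess needs at least 98 questions in a fixed questionnaire, but only two after a three-way follow-up. The chance of passing a ten-item test needs at least 848 either way.

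## 1. Introduction

Many experiments ask subjects how well they think their own choice will turn out. If the answer is paid for accuracy, a subject may prefer a choice whose outcome is easy to predict to one that pays well in the task. Pęski and Stewart (2025; henceforth PS25) show that, for many natural questions, no payment scheme removes this distortion when only one question is asked. Chen, Wang, and Zhang (2026a; henceforth CWZ26) show that supplemental questions always remove it. Their counterfactual scoring rule (CSR) asks the question once for every action the subject could have taken.

What remains to be understood is the cost. CWZ26 shorten the CSR through a rank decomposition. They also obtain a lower bound, under a robustness requirement and assumptions on the cycles of the adjacency graph. A later version, announced in Chen, Wang, and Zhang (2026b), identifies the rank of a residual matrix as a tight question budget. The analysis of CWZ26 concerns *fixed* questionnaires, in which the action alone determines the questions. It leaves open how much of the cost comes from nondistortion and how much from that format.

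This paper determines the cost of nondistortion for arbitrary finite tasks and arbitrary statistics, linear or not. We count numerical reports, and let them depend on the subject's answer to a multiple-choice follow-up with countably many options. The follow-up is incentivized like everything else.

Our first main result is a reduction to ordinary elicitation. Call a set $T$ of actions a *tie* if it is the set of optimal actions at some belief. Consider the problem of eliciting the statistics of all actions in $T$ from a subject known to have such a belief. This problem involves no choice of action. Theorem 1 shows that nondistortionary elicitation needs exactly as many reports as the hardest of these problems. For expectations, the answer is the *tie rank* $\tau$: the largest dimension in which the answers of tied actions can vary while the tie is maintained (Theorem 2).

Next, we solve two finite versions of the problem. With finitely many follow-up options, the least number of expectation questions is the *chain rank*, which equals $\tau$ for generic questions (Theorem 3). With finitely many messages altogether, the least number of messages that gives accuracy $\varepsilon$ and no distortion is of order $\varepsilon^{-\tau}$ (Theorem 4). None of the four theorems restricts the task or its adjacency graph.

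The lower bounds extend the Adjacency Lemma of PS25: at a tie, every nondistortionary mechanism reveals the answers for all tied actions. We combine this with the dimension argument for message spaces of Mount and Reiter (1974). The converse requires new constructions, because mechanisms designed for different ties must be joined without creating profitable deviations between them. Counting reports follows the work on elicitation complexity of Lambert, Pennock, and Shoham (2008) and Frongillo and Kash (2021); see Finocchiaro, Frongillo, and Waggoner (2021) for related local lower bounds. Counting bits under incentive constraints follows Fadel and Segal (2009).

Section 2 sets out the model and a simple mechanism, the shortlist scoring rule. Section 3 states the characterization and proves sufficiency, and Section 4 proves necessity. Section 5 treats finite designs and compares our results with PS25 and CWZ26. Section 6 applies them to common experimental questions.

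## 2. Belief Elicitation Problem

A task consists of a finite state space $\Theta$, a finite action space $A$, and payoff vectors $u(a)\in\mathbb R^\Theta$. The decision maker (DM) has a belief $p$ in the simplex $\Delta=\Delta(\Theta)$. Let $U(p)=\max_a u(a)\cdot p$, and let $A(p)$ be the set of maximizers.

A *statistic* is a family $y=(y_a)_{a\in A}$ of functions on $\Delta$. The experimenter wants to learn $y_a(p)$ for the chosen action $a$. The leading case is that of *expectations*, where $y_a(p)=Y(a)p$ for a $k\times|\Theta|$ matrix $Y(a)$. A single question has $k=1$.

A *mechanism* is a set of messages $\mu$ with uniformly bounded payoff vectors $V(\mu)\in\mathbb R^\Theta$. As usual, payoffs can be rescaled to probabilities of winning a fixed prize. A message is *optimal at $p$* if it maximizes $V(\mu)\cdot p$.

**Definition 1 (Elicitation).**

1. A mechanism *elicits* a function $f$ on $D\subseteq\Delta$ if an optimal message exists at every belief in $D$, and $f(p)=f(q)$ whenever one message is optimal at both $p,q\in D$.
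2. A mechanism whose messages each specify an action *elicits $y$ without distortion* if two conditions hold. At every $p\in\Delta$, the actions specified by optimal messages are exactly those in $A(p)$. Moreover, $y_a(p)=y_a(q)$ whenever a message specifying $a$ is optimal at both $p$ and $q$.

**Definition 2 (Number of reports).** A mechanism *uses at most $m$ reports* on $D$ if its messages are pairs $(j,r)$, where $j$ belongs to a countable set of *branches* and $r$ belongs to a subset of $\mathbb R^{m_j}$ with $m_j\le m$, and the following holds for each $j$. The set $B_j$ of beliefs in $D$ at which branch $j$ contains an optimal message is closed in $D$, and there is a continuous function $r_j$ on $B_j$ such that $(j,r_j(p))$ is optimal at $p$. When there is an action, it is part of the branch.

Let $c(f,D)$ be the least number of reports needed to elicit $f$ on $D$. Let $c(u,y)$ be the least number needed to elicit $y$ without distortion. Both are at most $|\Theta|-1$, since one can ask for the whole belief. Continuity prevents several numbers from being coded in the digits of one. Theorem 4 will dispense with this requirement.

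A *questionnaire* is a mechanism as in Definition 2 in which, for $p\in B_j$, the only optimal report in branch $j$ is $X_jp$ for a matrix $X_j$. The rows of $X_j$ are the questions. A questionnaire is *finite* if it has finitely many branches, and *fixed* if it has one branch per action. The incentivizable question profiles of PS25 and CWZ26 are fixed questionnaires.

For nonempty $T\subseteq A$, define
$$
P_T=\{p:T\subseteq A(p)\},\qquad D_T=\{p:A(p)=T\},\qquad y_T=(y_a)_{a\in T},
$$
$$
\bar u_T=\frac1{|T|}\sum_{a\in T}u(a),\qquad g_T(p)=U(p)-\bar u_T\cdot p .
$$
The regret $g_T$ is nonnegative and vanishes exactly on the polytope $P_T$. We call $T$ a *tie* if $D_T\neq\emptyset$; singletons are allowed. Let $t$ be the size of the largest tie.

An action that is optimal at a relative interior point of $P_T$ is optimal throughout $P_T$. Hence every nonempty $P_T$ equals $P_{T^*}$ for a tie $T^*\supseteq T$. For a tie $T$, the convex set $D_T$ contains the relative interior of $P_T$.

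### 2.1. The Shortlist Scoring Rule

The CSR asks about every action. We now let DM decide which actions are worth asking about. Let $\mathcal T=\{T\ne\emptyset:P_T\neq\emptyset\}$. For each $T\in\mathcal T$, fix a mechanism with payoffs $V_T(\nu)\in[0,1]^\Theta$ that has an optimal message at every belief. The *shortlist scoring rule* with weight $K>0$ runs as follows.

1. DM chooses a shortlist $T\in\mathcal T$ and an action $a\in T$.
2. DM sends a message $\nu$ in the mechanism for $T$.
3. DM's payoff is $u(a,\theta)+K\bar u_T(\theta)+2|T|+V_T(\nu,\theta)$.

**Proposition 1.** *For all sufficiently large $K$ and every belief $p$, each optimal message $(a,T,\nu)$ satisfies $a\in A(p)\subseteq T$ and $g_T(p)\le 2|A|/K$, and $\nu$ is optimal in the mechanism for $T$. Every $a\in A(p)$ occurs in an optimal message.*

*Proof.* First drop the constraint $a\in T$. The choice of $a$ then separates from that of $(T,\nu)$, so the optimal actions are those in $A(p)$. Comparing an optimal $T$ with the shortlist $A(p)$ gives $Kg_T(p)\le2|A|$.

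For nonempty $S\notin\mathcal T$, the function $g_S$ has a positive minimum on $\Delta$. Take $K$ so large that all these minima exceed $2|A|/K$. If $b\in A(p)\setminus T$, then $g_{T\cup\{b\}}(p)\le g_T(p)$, so $T\cup\{b\}\in\mathcal T$. Adding $b$ gains 2 and loses at most 1 in the last term, a contradiction. Thus $A(p)\subseteq T$, and the dropped constraint does not bind. ∎

For expectations, let $V_T$ be the rescaled quadratic score for the questions $Y(b)$, $b\in T$. We obtain a finite nondistortionary questionnaire with at most $kt$ questions. Every shortlisted action is within $2|A|^2/K$ of being optimal, so only subjects who are nearly indifferent answer any supplemental question.

## 3. Ties and the Question Budget

### 3.1. The Characterization

The shortlist rule applies the mechanism for $T$ on a neighborhood of $P_T$. Our main theorem shows that it is enough to have a mechanism that works on the tie itself, and that nothing less is enough.

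**Theorem 1.** *For every task $u$ and every statistic $y$,*
$$
c(u,y)=\max_{T\text{ a tie}}c(y_T,D_T).
$$

For expectations, let $Y_T$ stack the matrices $Y(a)$, $a\in T$. Let $E_T$ be the linear space spanned by differences of points of $P_T$. Define
$$
\rho(T)=\dim Y_TE_T,\qquad \tau=\max_{T\text{ a tie}}\rho(T).
$$
Thus $\rho(T)$ is the dimension of the set of answer vectors $\{Y_Tp:p\in P_T\}$. We call $\tau$ the *tie rank*.

**Theorem 2.** *For expectations, $c(u,y)=\tau$. The minimum is attained by a questionnaire in which a subject with belief $p$ answers $\rho(A(p))$ questions.*

In particular, nonlinear reports cannot improve on expectation questions. Also, a subject with a unique optimal action need not answer any supplemental numerical question.

### 3.2. Sufficiency: Gluing Mechanisms across Ties

**Lemma 1 (Gluing).** *For each tie $T$, let a mechanism elicit $y_T$ on $D_T$ with at most $m_T$ reports. Then there is a mechanism that elicits $y$ without distortion, in which every optimal branch at $p$ has at most $m_{A(p)}$ reports. If the given mechanisms are questionnaires, so is this one.*

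We treat larger ties first. To add a smaller tie, we offer countably many earlier messages as discrete options, each bundled with a small stake in the new mechanism. A bundle beats the earlier messages on the new tie, but loses to them on the ties already treated.

*Proof.* Call the given mechanisms *local*, and normalize their payoffs $V_T(\nu)$ to lie in $[0,1]^\Theta$. List the ties as $T_1,\dots,T_L$ in order of nonincreasing size, and put $Z_l=D_{T_1}\cup\dots\cup D_{T_l}$.

We construct mechanisms $\mathcal M_1,\dots,\mathcal M_L$ without actions, each with countably many branches. Every branch of $\mathcal M_l$ is *attached* to a tie $T\in\{T_1,\dots,T_l\}$. It is a copy of a branch $j$ of the local mechanism for $T$, with payoffs $v+\eta V_T(j,r)$ for some $v\in\mathbb R^\Theta$ and $\eta>0$. We maintain two properties.

- **(a)** At every $p\in Z_l$ an optimal message exists. Each optimal message is attached to $A(p)$ and is a copy of a message that is optimal at $p$ in the local mechanism.
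- **(b)** For each branch, the set of beliefs in $Z_l$ at which it contains an optimal message is closed in $\Delta$.

Let $\mathcal M_1$ be the local mechanism for $T_1$. Both properties hold because $D_{T_1}=P_{T_1}$ is closed.

*Construction.* Given $\mathcal M_l$, with payoffs $V$, let $T=T_{l+1}$. For a message $\mu$ of $\mathcal M_l$ attached to $S$, write $\bar u_\mu=\bar u_S$ and $g_\mu=g_S$. Define
$$
w_\lambda(p)=\sup_{\mu\in\mathcal M_l}\big[V(\mu)\cdot p-\lambda g_\mu(p)\big],\qquad \delta(p)=\min_{h\le l}g_{T_h}(p).
$$
For $0\le\lambda\le\lambda'\le1$,
$$
w_\lambda(p)\ge w_{\lambda'}(p)+(\lambda'-\lambda)\delta(p).\tag{1}
$$
For $i\ge1$, put $\lambda_i=1-1/i$ and $\eta_i=1/(4i^2(i+1))$. Payoffs are bounded, so there is a finite set $F_i$ of messages of $\mathcal M_l$ with the following property: every message of $\mathcal M_l$ has a payoff vector within $\eta_i$, in the supremum norm, of that of a member of $F_i$ attached to the same tie.

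The mechanism $\mathcal M_{l+1}$ has two kinds of messages.

- *Old messages* $\mu\in\mathcal M_l$, with payoff $V(\mu)+\bar u_\mu$.
- *New messages* $(i,\mu,\nu)$, attached to $T$, where $\mu\in F_i$ and $\nu=(j,r)$ is a local message for $T$. The branch is $(i,\mu,j)$ and the payoff is
$$
V(\mu)+\lambda_i\bar u_\mu+(1-\lambda_i)\bar u_T+\eta_i\big(V_T(\nu)-2\cdot\mathbf 1\big).
$$

Payoffs remain bounded, and there are countably many branches. Net of $U(p)$, an old message earns $V(\mu)\cdot p-g_\mu(p)$ and a new message earns
$$
V(\mu)\cdot p-\lambda_ig_\mu(p)-(1-\lambda_i)g_T(p)+\eta_i\big(V_T(\nu)\cdot p-2\big).\tag{2}
$$

*Property (a) on $Z_l$.* The messages that were optimal in $\mathcal M_l$ have $g_\mu(p)=0$, so they earn $w_0(p)$. Other old messages earn strictly less. A new message with index $i$ earns at most $w_0(p)-\eta_i$. The set of optimal messages is therefore unchanged.

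*Property (a) on $D_T$.* Here $g_T(p)=0$. No earlier tie is contained in $T$, so $\delta(p)>0$. Choose $i$ with $\delta(p)\ge1/i$. By the choice of $F_i$ and by (1), some new message with index $i$ earns at least
$$
w_{\lambda_i}(p)-3\eta_i\ \ge\ w_{\lambda_{i+1}}(p)+\eta_i .
$$
Old messages, and new messages with index greater than $i$, earn at most $w_{\lambda_{i+1}}(p)$. Only finitely many pairs $(i',\mu)$ remain. For each of them, (2) is maximized exactly by the locally optimal $\nu$. This proves (a).

*Property (b).* For old branches the set in (b) is unchanged. Fix a new branch $(i,\mu,j)$. Let $C$ be the set of $p\in P_T$ at which the supremum of the expected payoff of $(i,\mu,\nu)$ over $\nu$ equals the supremum over all messages. Both suprema are Lipschitz in $p$, so $C$ is closed. They differ by at least $\eta_i$ on $Z_l$, and $P_T\setminus D_T\subseteq Z_l$. Hence $C\subseteq D_T$. The set in (b) is the intersection of $C$ with the local set $B_j$. It is closed because $B_j$ is closed in $D_T$.

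*Adding the action.* Finally, offer the messages $(a,\mu)$, with $a\in A$ and $\mu\in\mathcal M_L$, and pay $u(a)+V(\mu)$. The optimal actions are exactly those in $A(p)$. If $(a,\mu)$ is optimal at $p$ and $q$, then (a) shows that $A(p)=A(q)\ni a$ and that $p$ and $q$ share an optimal local message. Thus $y_a(p)=y_a(q)$. By (b), each branch is optimal on a closed set, and on that set the local function $r_j$ selects an optimal report. If the local optimal report is unique and linear, the same holds in the copy. ∎

### 3.3. Examples

**Example 1 (Numerical guess).** Let $A=\Theta=\{0,\dots,100\}$ and $u(a,\theta)=-(a-\theta)^2$. The question is the probability that the guess is within one of the truth, so $Y(a,\theta)=\mathbf 1\{|a-\theta|\le1\}$. The ties are the singletons and the pairs $\{a,a+1\}$. After choosing $a$, DM therefore has at most three shortlists: $\{a\}$, $\{a-1,a\}$, and $\{a,a+1\}$. By Proposition 1, two questions suffice.

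For every pair $T$, the space $E_T$ equals
$$
E=\Big\{v:\sum_\theta v_\theta=\sum_\theta\theta v_\theta=0\Big\}.
$$
No nontrivial combination of $Y(0)$ and $Y(1)$ is affine in $\theta$. Hence $\rho(\{0,1\})=2$ and $\tau=2$. Section 5.3 shows that a fixed questionnaire needs at least 98 questions.

**Example 2 (A nonlinear statistic).** In any task, let $y_a(p)$ be the variance of $u(a,\theta)$. On $D_T$, all actions in $T$ have the same mean payoff. This mean and the $|T|$ second moments determine $y_T$, so Theorem 1 gives $c(u,y)\le t+1$.

## 4. Ties and the Question Budget: Necessity

### 4.1. Counterfactual Revelation

The next lemma shows that a nondistortionary mechanism collects the counterfactual answers at every tie, whether or not it asks for them. For two actions and a fixed questionnaire, this is the content of the Adjacency Lemma of PS25 and CWZ26.

**Lemma 2.** *In any mechanism, suppose one message is optimal at both $p$ and $q$. Then every message that is optimal at $(p+q)/2$ is optimal at both $p$ and $q$. If the mechanism elicits $y$ without distortion and $p,q\in P_T$, then $y_T(p)=y_T(q)$.*

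*Proof.* Let $\mu$ be optimal at $p$ and $q$, and let $\mu'$ be optimal at the midpoint. Then $(V(\mu')-V(\mu))\cdot p$ and $(V(\mu')-V(\mu))\cdot q$ are nonpositive and have a nonnegative sum. So both vanish.

If $p,q\in P_T$, the midpoint also lies in $P_T$. For each $b\in T$, some message specifying $b$ is optimal there, and hence at both $p$ and $q$. It follows that $y_b(p)=y_b(q)$. ∎

We record a consequence for questionnaires.

**Lemma 3.** *Let a questionnaire elicit expectations without distortion. Suppose $O\subseteq B_j\cap P_T$ is nonempty and open in the affine hull of $P_T$. If $v\in E_T$ and $X_jv=0$, then $Y_Tv=0$, and $X_{j'}v=0$ for every branch $j'$ such that $B_{j'}$ meets $O$.*

*Proof.* Take $z\in O$ and $s>0$ with $z\pm sv\in O$. The message $(j,X_jz)$ is optimal at both points, so Lemma 2 gives $Y_Tv=0$. If $z\in B_{j'}$, Lemma 2 also makes $(j',X_{j'}z)$ optimal at both points. Since the optimal report in a branch is unique, $X_{j'}v=0$. ∎

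### 4.2. Proofs of Theorems 1 and 2

*Proof of Theorem 1.* Lemma 1 gives $c(u,y)\le\max_Tc(y_T,D_T)$. Conversely, by Lemma 2, a nondistortionary mechanism with at most $m$ reports elicits $y_T$ on $D_T$. The conditions of Definition 2 survive restriction to $D_T$. Hence $c(y_T,D_T)\le m$. ∎

*Proof of Theorem 2.* On $P_T$, some $\rho(T)$ coordinates of $Y_Tp$ determine the others. Scoring these coordinates quadratically gives a local questionnaire. Lemma 1 then gives the required nondistortionary questionnaire.

For the lower bound, choose a simplex $\sigma\subseteq D_T$ of dimension $\rho(T)$ on which $Y_T$ is injective. In any mechanism that elicits $y_T$ on $D_T$, the countably many closed sets $B_j\cap\sigma$ cover $\sigma$. By the Baire category theorem, one of them has nonempty interior in $\sigma$. On that set $r_j$ is continuous. It is also injective, because equal messages imply equal values of $Y_Tp$. Invariance of domain gives $m_j\ge\rho(T)$. Now apply Theorem 1. ∎

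## 5. Finite Designs

The follow-up in Lemma 1 has infinitely many options. We now find the exact cost of two stronger finiteness requirements.

### 5.1. Finite Questionnaires

Let $y$ consist of expectations. For ties $T\subsetneq S$, we have $E_S\subseteq E_T$. Put
$$
e(T,S)=\dim Y_TE_T-\dim Y_TE_S .
$$
This counts the dimensions of the answers for $T$ that become constant when the larger tie $S$ is imposed. Starting from the largest ties, define
$$
\varphi(T)=\max\Big\{\rho(T),\ \max_{\text{ties }S\supsetneq T}\big[\varphi(S)+e(T,S)\big]\Big\},\qquad \varphi=\max_{T\text{ a tie}}\varphi(T).
$$
We call $\varphi$ the *chain rank*. It is the maximum of $\rho(T_1)+\sum_{i=2}^se(T_i,T_{i-1})$ over chains of ties $T_1\supsetneq\dots\supsetneq T_s$.

**Theorem 3.** *For every task and every family of expectations, a finite questionnaire with at most $m$ questions per branch can elicit $y$ without distortion if and only if $m\ge\varphi$.*

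The proof is in Appendix A. The reason for the extra terms is that, with finitely many branches, some branch must serve both the tie $S$ and nearby beliefs at which only $T$ is tied. That branch needs the questions for $S$, and also the questions for $T$ whose answers are constant on $P_S$.

**Proposition 2.** *We have $\tau\le\varphi\le\min\{kt,|\Theta|-1\}$. For every task, and every $Y$ outside a closed set of measure zero,*
$$
\varphi=\tau=\max_{T\text{ a tie}}\min\{k|T|,\dim P_T\}.
$$

*Proof.* The bound $\tau\le\varphi$ is immediate, and $\varphi\le kt$ follows from Proposition 1 and Theorem 3. Since $e(T,S)\le\dim P_T-\dim P_S$, induction gives $\varphi(T)\le\dim P_T\le|\Theta|-1$.

Outside a proper algebraic set, $\dim Y_TE_S=\min\{k|T|,\dim P_S\}$ for all ties $T\subseteq S$. If $e(T,S)>0$, this minimum is $\dim P_S$, which is at least $\varphi(S)$. Then $\varphi(S)+e(T,S)\le\rho(T)\le\tau$. If $e(T,S)=0$, the sum is $\varphi(S)$. Induction gives $\varphi\le\tau$. ∎

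**Example 3 (Multiple choice).** Let $A=\Theta$ have $n$ elements, and let $u(a,\theta)=\mathbf 1\{a=\theta\}$. Every nonempty $T$ is a tie, with $\dim P_T=n-|T|$. A generic single question therefore needs exactly $\lfloor n/2\rfloor$ questions, about half as many as the whole belief.

**Example 4 (The two ranks can differ).** Let $\Theta=\{1,2,3\}$ and $A=\{a,b\}$, with $u(a)=(1,0,0)$ and $u(b)=(0,1,0)$. Let $Y(a)=(1,-1,0)$ and $Y(b)=(0,0,1)$. All three ties have $\rho=1$, but $e(\{a\},\{a,b\})=1$. Thus $\tau=1$ and $\varphi=2$.

### 5.2. Finite Menus

Now suppose there are finitely many messages in total. This covers every deterministic interview of bounded length with finitely many possible answers per round, by taking the transcript as the message. We allow an error in the statistic, but none in the action.

Let each $y_a$ be continuous, with values in a metric space with distance $d$. Let $N(\varepsilon)$ be the least number of messages in a mechanism with two properties: its optimal actions are exactly $A(p)$, and $d(y_a(p),y_a(q))<\varepsilon$ whenever a message specifying $a$ is optimal at both $p$ and $q$.

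For a tie $T$, let $N_T(\varepsilon)$ be the least number of messages in a mechanism without actions such that $d(y_a(p),y_a(q))<\varepsilon$ for all $a\in T$ whenever $p,q\in P_T$ share an optimal message. This number is finite, as one sees by scoring a fine grid of beliefs quadratically.

**Theorem 4.** *For every task, every continuous statistic, and every $\varepsilon>0$,*
$$
\max_{T\text{ a tie}}N_T(\varepsilon)\ \le\ N(\varepsilon)\ \le\ |A|\,2^{|A|}\max_{T\text{ a tie}}N_T(\varepsilon).
$$
*For expectations with the Euclidean distance, $\log_2N(\varepsilon)=\tau\log_2(1/\varepsilon)+O(1)$ as $\varepsilon\to0$.*

*Proof.* If $p,q\in P_T$ share an optimal message, the proof of Lemma 2 shows that they share one specifying each $a\in T$. This gives the lower bound.

For the upper bound, run the shortlist rule, using for each $T\in\mathcal T$ a smallest menu for the tie $T^*$. The number of messages satisfies the stated bound. For large $K$ there is no distortion, by Proposition 1.

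Suppose the accuracy requirement fails along a sequence $K_n\to\infty$. After passing to a subsequence, one message $(a,T,\nu)$ is optimal at beliefs $p_n\to p$ and $q_n\to q$, with $d(y_a(p_n),y_a(q_n))\ge\varepsilon$. By Proposition 1, $p,q\in P_T$, and $\nu$ is optimal at both in the menu for $T^*$. But $a\in T$ and $d(y_a(p),y_a(q))\ge\varepsilon$, a contradiction.

For expectations, $Y_TP_T$ is a polytope of dimension $\rho(T)$. A menu for $T$ covers it by $N_T(\varepsilon)$ sets of diameter at most $\sqrt{|T|}\,\varepsilon$. So $N_T(\varepsilon)$ is at least a positive constant times $\varepsilon^{-\rho(T)}$. Conversely, offer the points of an $\varepsilon/3$-net of this polytope, scored quadratically. DM chooses a point nearest to $Y_Tp$, so $O(\varepsilon^{-\rho(T)})$ messages suffice. ∎

### 5.3. Comparison with PS25 and CWZ26

PS25 and CWZ26 start from restrictions on adjacent actions and propagate them through the adjacency graph. Our results show that this propagation comes from the fixed format. With follow-ups, only individual ties matter, or nested ties if the follow-up is finite. For example, one report suffices exactly when, on every tie, the answers of the tied actions vary along a line.

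The difference can be large. Consider a fixed questionnaire in Example 1. Branches $a$ and $a+1$ are both optimal throughout $P_{\{a,a+1\}}$. By Lemma 3, their matrices have the same kernel on $E$, and both $Y(a)$ and $Y(a+1)$ vanish on this kernel. Thus $E\cap\ker X_0\subseteq\ker Y(a)$ for every $a$. The vectors $Y(0),\dots,Y(99)$ are linearly independent, since their last nonzero entries are in different positions, and $E$ has codimension two. Hence $X_0$ has at least 98 rows. The same argument on a grid of $n$ points gives $n-3$, while the shortlist rule still asks two questions.

Three limits of our results should be noted.

1. Our lower bounds apply to fixed questionnaires, but we do not compute the minimum within that class.
2. As in PS25 and CWZ26, we require exact incentives and do not optimize their strength. After rescaling to a fixed prize, a large weight $K$ reduces the stake on the reports.
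3. We do not count savings from drawing questions at random after the action. For instance, the target question and one uniformly drawn counterfactual, at $|A|-1$ times the stake, reproduce the expected payoff of the CSR. For such designs our lower bounds apply to DM's complete plan of answers, and not to the sample that is recorded.

## 6. Related Experimental Literature

**Confidence in a guess.** Enke and Graeber (2023) measure cognitive uncertainty by asking how likely it is that a guess lies near the optimal one. Example 1 is a stylized version. Whenever at most two actions can be tied, as with quadratic loss on a grid, any single expectation can be elicited without distortion using at most two questions. The follow-up only asks whether DM wants to add a neighboring guess to the shortlist.

**Confidence in a test.** CWZ26 discuss the experiments of Exley and Kessler (2022) and Exley and Nielsen (2024), where the belief questions include the chance of getting at least seven of ten items right. PS25 show that such cutoff questions are generally not incentivizable alone. We quantify the difficulty for true/false items.

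Let $A=\Theta=\{-1,1\}^I$ and $u(a,\theta)=\sum_ia_i\theta_i$. Let $Y(a,\theta)=f(a_1\theta_1,\dots,a_I\theta_I)$ be any function of the pattern of right answers. Write
$$
f=\sum_{J\subseteq\{1,\dots,I\}}\hat f(J)\chi_J,\qquad \chi_J(x)=\prod_{i\in J}x_i ,
$$
and let $s(f)$ be the number of sets $J$ with $|J|\ge2$ and $\hat f(J)\neq0$.

**Proposition 3.** *For this task, $s(f)\le\tau\le\varphi\le s(f)+1$, and a fixed questionnaire with $s(f)+1$ questions suffices. For the probability of at least seven right answers out of ten, $s(f)=848$.*

The proof is in Appendix A. The expected score has $s(f)=0$, so one question suffices. The probability of full marks has $s(f)=2^I-I-1$. In tests, then, follow-ups and nonlinear reports save at most one report, and the cost is determined by the choice of statistic.

## Appendix A. Proofs

We use the following form of the error bound of Hoffman (1952).

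**Lemma 4.** *Let $P$ be a polytope, let $h\ge0$ be affine on $P$, and let $f$ be Lipschitz on $P$ with $f\le0$ wherever $h=0$. Then $f\le Kh$ on $P$ for all sufficiently large $K$.*

*Proof.* The claim is clear if $h$ vanishes everywhere or nowhere. Otherwise let $h_0$ be the least positive value of $h$ at a vertex. Write $p=(1-s)p'+sp''$ with $p',p''\in P$, where $h(p')=0$ and $p''$ is a convex combination of vertices at which $h>0$. Then $h(p)\ge sh_0$, while $f(p)\le s\operatorname{Lip}(f)\operatorname{diam}P$. ∎

**Proof of Theorem 3, necessity.** Fix a finite nondistortionary questionnaire. Say that branch $j$ *fills* a tie $T$ if $B_j\cap P_T$ has nonempty interior in the affine hull of $P_T$. The sets $B_j$ are closed and finite in number. Hence the branches that fill $T$ cover a dense closed subset of $P_T$, which is all of $P_T$.

We show, starting from the largest ties, that some branch $j$ that fills $T$ has $\dim X_jE_T\ge\varphi(T)$.

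If $j$ fills $T$, Lemma 3 gives a linear map $\Lambda$ with $Y_T=\Lambda X_j$ on $E_T$. In particular, $\dim X_jE_T\ge\rho(T)$. For a tie $S\supsetneq T$, the map $\Lambda$ induces a surjection from $X_jE_T/X_jE_S$ onto $Y_TE_T/Y_TE_S$. Therefore
$$
\dim X_jE_T\ge\dim X_jE_S+e(T,S).\tag{3}
$$

By induction, some branch $j'$ with $\dim X_{j'}E_S\ge\varphi(S)$ is optimal throughout a nonempty set $O'\subseteq P_S$ that is open in the affine hull of $P_S$. The finitely many closed sets $B_j$ with $j$ filling $T$ cover $O'$. So one of them contains a nonempty open subset of $O'$. Lemma 3, applied to $S$, gives $\dim X_jE_S\ge\dim X_{j'}E_S$ for this branch. With (3), we obtain $\dim X_jE_T\ge\varphi(S)+e(T,S)$. This proves the claim, so some branch asks at least $\varphi$ questions. ∎

**Proof of Theorem 3, sufficiency.** Say that a matrix $X$ is *sufficient for $T$* if $E_T\cap\ker X\subseteq\ker Y_T$. This means that $Xp$ determines $Y_Tp$ on $P_T$.

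*Step 1: extending questions to a smaller tie.* Let $T\subsetneq S$ be ties, and let $X$ be sufficient for $S$. We construct a matrix $\tilde X$ with $e(T,S)$ more rows that is sufficient for $T$ and satisfies $\tilde Xp=(Xp,0)$ on $P_S$.

Let $W=E_T\cap\ker Y_T$. Choose subspaces $W'\subseteq W$ and $C$ with
$$
E_S+W=E_S\oplus W',\qquad E_T=E_S\oplus W'\oplus C .
$$
Then $\dim C=e(T,S)$. Fix $p_0\in P_S$ and coordinates on $C$. For $p$ in the affine hull of $P_T$, write $p-p_0=x+w+z$ according to this decomposition, and set
$$
\tilde Xp=\big(X(p_0+x),\,z\big).
$$
This map is affine, so it is given by a matrix because beliefs sum to one. It equals $(Xp,0)$ on $P_S$. If $\tilde X$ annihilates $x+w+z\in E_T$, then $z=0$ and $Xx=0$. Thus $Y_Tx=0$, and also $Y_Tw=0$. So $\tilde X$ is sufficient for $T$.

*Step 2: compatible value functions.* For each tie $T$, we construct a finite nonempty set $\mathcal Q_T$ of functions
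$$
Q(p)=\|Xp\|^2+v\cdot p,
$$
where $X$ is sufficient for $T$ and has at most $\varphi(T)$ rows. With $H_T=\max_{Q\in\mathcal Q_T}Q$, we require
$$
H_T=H_S\ \text{ on }P_S\qquad\text{for all ties }S\supseteq T.\tag{4}
$$

We start from the largest ties. If no tie strictly contains $T$, take the single function $\|Xp\|^2$, where $X$ is sufficient for $T$ and has $\rho(T)$ rows. Otherwise, for each tie $S\supsetneq T$ and each $Q\in\mathcal Q_S$, put into $\mathcal Q_T$ the function
$$
\tilde Q(p)=\|\tilde Xp\|^2+v\cdot p+K(\bar u_S-\bar u_T)\cdot p,
$$
with $\tilde X$ from Step 1. This matrix has at most $\varphi(S)+e(T,S)\le\varphi(T)$ rows. On $P_T$ the last term equals $-Kg_S(p)$. In particular, $\tilde Q=Q$ on $P_S$, so $H_T\ge H_S$ there.

It remains to choose $K$ so that $\tilde Q\le H_{S'}$ on $P_{S'}$ for every tie $S'\supsetneq T$. The function $g_S$ is affine and nonnegative on $P_{S'}$. At a point $p\in P_{S'}$ where it vanishes, the tie $R=A(p)$ contains both $S$ and $S'$. By (4) for these larger ties,
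$$
\|\tilde Xp\|^2+v\cdot p=Q(p)\le H_S(p)=H_R(p)=H_{S'}(p).
$$
Lemma 4 gives the desired inequality for large $K$. There are finitely many choices of $S$, $Q$, and $S'$, so one $K$ works for all. This proves (4) for $T$.

*Step 3: the questionnaire.* For each action $a$ that is optimal at some belief, let $T_a=\{a\}^*$ be the tie with $P_{T_a}=P_{\{a\}}$. Put $H(p)=H_{A(p)}(p)$. By (4), $H=H_{T_a}$ on $P_{\{a\}}$.

Create a branch $(a,Q)$ for each $Q\in\mathcal Q_{T_a}$. In this branch DM reports $r\in X\Delta$ and is paid
$$
2r\cdot X(\theta)-\|r\|^2+v(\theta)+Mu(a,\theta),
$$
where $X(\theta)$ is the column of $X$ for state $\theta$. The unique best report is $r=Xp$. Net of $MU(p)$, the branch then earns $Q(p)-Mg_{\{a\}}(p)$.

On $P_{\{a\}}$ we have $Q\le H$. Apply Lemma 4 to $f=Q-H$ and $h=g_{\{a\}}$ on each nonempty polytope $P_{\{b\}}$. For $M$ larger than all the resulting constants, every branch with action $a\notin A(p)$ earns strictly less than $H(p)$. For $a\in A(p)$, the best branch with action $a$ earns exactly $H(p)$. So the optimal actions are exactly those in $A(p)$.

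Each branch is optimal on a closed set and asks at most $\varphi$ questions. Its answers determine $Y(a)p$ on that set, because $X$ is sufficient for $T_a$. ∎

**Proof of Proposition 3.** All actions are tied when $\mathbb E_p\theta_i=0$ for every $i$. Near the uniform belief, the moments $\mathbb E_p\chi_J$ with $|J|\ge2$ vary freely on this tie. We have
$$
Y(a)p=\sum_J\hat f(J)\chi_J(a)\,\mathbb E_p\chi_J ,
$$
and the functions $a\mapsto\chi_J(a)$ are linearly independent. Hence $\rho(A)=s(f)$.

For the upper bound, ask for the $s(f)$ moments $\mathbb E_p\chi_J$ with $|J|\ge2$ and $\hat f(J)\ne0$, and for
$$
\ell_a(p)=\sum_i\hat f(\{i\})\,a_i\,\mathbb E_p\theta_i .
$$
The last question is a weighted score, as in PS25. Together with $a$, the answers determine $Y(a)p$. Pay as in Step 3 above, with $v=0$. Under truthful reporting, the part of the expected payoff that depends on $a$ is $\ell_a(p)^2+Mu(a)\cdot p$. For any $a^*\in A(p)$ we have $a_i^*\mathbb E_p\theta_i=|\mathbb E_p\theta_i|$, and therefore
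$$
|\ell_a(p)-\ell_{a^*}(p)|\le\max_i|\hat f(\{i\})|\;\big(U(p)-u(a)\cdot p\big).
$$
Since $\ell_a$ is bounded, the optimal actions are exactly those in $A(p)$ when $M$ is large. Theorem 3 now gives $\varphi\le s(f)+1$.

Finally, let $I=10$ and let $f$ indicate at least seven right answers. Fix $J$ with $|J|=n\ge1$ and an item $i\in J$. Changing the answer to item $i$ changes $f$ exactly when three of the other nine answers are wrong. Thus $2^{10}\hat f(J)$ is the coefficient of $z^3$ in $(1-z)^{n-1}(1+z)^{10-n}$. This coefficient equals $x(x^2-25)/6$ with $x=11-2n$, and it vanishes exactly for $n=3$ and $n=8$. Hence
$$
s(f)=2^{10}-1-10-\binom{10}{3}-\binom{10}{8}=848 .\qquad∎
$$
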